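\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\bA}{{\bm{A}}}
\newcommand{\EE}{\mathbb{E}}

\title{Counting in $C_4$-free graphs without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When does a $C_4$-free graph contain at least as many copies of a fixed graph $F$ as a dense approximation predicts? Conlon, Fox, Sudakov and Zhao showed that this happens whenever $F$ can be assembled from suitable ``islands'' and ``bridges.'' We give a simpler proof of their theorem. It involves no truncation and no hierarchy of parameters, and it handles islands and bridges by the same inductive step.
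\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A counting lemma compares the subgraph counts of two graphs whose edges are similarly distributed. For dense graphs, it is proved by exchanging one edge at a time, which works because all the other edges contribute bounded factors. For sparse graphs, the normalized factors are unbounded and some further assumption is needed. Often one assumes that the graph lies inside a random~\cite{CGSS} or pseudorandom~\cite{CFZ14,CFZ15} host.

Conlon, Fox, Sudakov and Zhao~\cite{CFSZ21} found that, to bound the number of $5$-cycles from below, it is enough to assume that there are few $4$-cycles. In a second paper~\cite{CFSZ22}, they asked which other graphs can be counted in this way and made the following definition. We identify a graph $G$ on $V$ with its adjacency matrix. For a symmetric matrix $W$ indexed by $V$, a graph $F$ and a family $\bA=(A_v)_{v\in V(F)}$ of subsets of $V$, put
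\[
e_W(A,B)=\sum_{a\in A,\,b\in B}W(a,b)
\qquad\text{and}\qquad
\hom_\bA(F,W)=\sum_{x\in\prod_v A_v}\ \prod_{uv\in E(F)}W(x_u,x_v),
\]
omitting the subscript $\bA$ when every $A_v$ equals $V$.

\begin{definition}\label{def:countable}
Call $F$ \emph{countable} if each $\epsilon>0$ admits a $\delta>0$ with the following property. Whenever a $C_4$-free graph $G$ on an $n$-element set $V$ and a symmetric matrix $H\in[0,1]^{V\times V}$ satisfy
\begin{equation}\label{eq:disc}
\abs{\frac{e_G(A,B)}{n^{3/2}}-\frac{e_H(A,B)}{n^2}}\le\delta\qquad\text{for all }A,B\subseteq V,
\end{equation}
they also satisfy
\begin{equation}\label{eq:count}
\frac{\hom_\bA(F,G)}{n^{\abs{V(F)}-\abs{E(F)}/2}}\ge\frac{\hom_\bA(F,H)}{n^{\abs{V(F)}}}-\epsilon\qquad\text{for all }\bA.
\end{equation}
\end{definition}

The main result of~\cite{CFSZ22}, stated below as Theorem~\ref{thm:main}, builds new countable graphs by joining countable islands with bridges. The original proof regards each bridge as a function of its ends and truncates the $j$th such function at height $\epsilon^{-2^j}$. It then makes two passes, replacing first the islands and then, in reverse order, the truncated bridges by their dense counterparts. The heights are spaced so that each truncation error remains small after multiplication by all the lower heights. We know of no other proof of the theorem. Later work on counting cycles either uses truncation as well, as in the paper of Zhang~\cite{Zhang}, or assumes closeness in a stronger norm, as in that of Pascadi~\cite{Pascadi}.

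Here we replace the truncations and the two passes by one observation. Suppose that the lower bound is known for part of $F$, even when weights in $[0,1]$ are placed on the remaining pieces. Let $\Phi$ and $\Psi$ be the sparse and dense counts of that part, rooted at the next piece. However large $\Phi$ may be, the \emph{shortfall} $\max(\Psi-\Phi,0)$ lies in $[0,1]$, so it may itself be used as a weight. Doing so shows that it is small in $L^2$, and the Cauchy--Schwarz inequality then lets us attach the next piece.

Several ingredients come from earlier work. The passage to rooted counts, the second moment bound for bridges and the estimate on high-degree vertices are from~\cite{CFSZ21,CFSZ22}. Exchanging one factor at a time is the standard proof of the dense counting lemma (see~\cite{LS}), and the dense counting lemma for linear hypergraphs is due to Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS}. Feeding a bounded function of rooted counts back into an induction is the idea behind the densification method of Conlon, Fox and Zhao~\cite{CFZ14,CFZ15}, where one caps the sparse count and controls the error with a pseudorandom majorant. Our point is that, for a lower bound, the shortfall needs neither a cap nor a majorant. The proof below does not rely on any result from these papers.

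\section{Countable graphs}\label{sec:countable}

Two more definitions from~\cite{CFSZ22} are needed to state the theorem.

\begin{definition}
Call $F$ \emph{tame} if, for some constant $C$ and all $n$, every $C_4$-free graph $G$ with $n$ vertices and all degrees at most $2\sqrt n$ has $\hom(F,G)\le Cn^{\abs{V(F)}-\abs{E(F)}/2}$.
\end{definition}

\begin{definition}
For an independent set $I$ in a graph $J$, let $J\vee_I J$ consist of two copies of $J$ with corresponding vertices of $I$ identified. Call $J$ a \emph{connector with ends $I$} if $J$ is countable and $J\vee_I J$ is tame.
\end{definition}

\begin{theorem}[{Conlon--Fox--Sudakov--Zhao~\cite[Theorem 2.11]{CFSZ22}}]\label{thm:main}
Suppose that $F$ is the union of pairwise edge-disjoint subgraphs $F_1,\dots,F_k$ (the islands) and $J_1,\dots,J_\ell$ (the bridges). Put $U=V(F_1)\cup\dots\cup V(F_k)$ and $I_j=V(J_j)\cap U$, and assume that
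\begin{enumerate}[(a)]
\item every island is countable, and no two islands share a vertex;
\item every island, except possibly $F_k$, is tame;
\item each $J_j$ is a connector with ends $I_j$, and $\abs{I_j\cap V(F_i)}\le1$ for all $i$ and $j$;
\item for $j\ne j'$, the set $V(J_j)\cap V(J_{j'})$ has at most one element and lies in $I_j\cap I_{j'}$.
\end{enumerate}
Then $F$ is countable.
\end{theorem}

Two examples show how the recursion gets started. Many more can be found in~\cite{CFSZ22}.

\begin{example}
A single vertex is countable and tame, and a single edge is countable by~\eqref{eq:disc}. An edge with one vertex designated as an end is a connector, because the $2$-edge path has at most $4n^2$ homomorphisms into a graph with degrees at most $2\sqrt n$. The case $k=\ell=1$ of the theorem therefore shows that countability survives the addition of a pendant edge, which is~\cite[Proposition 2.1]{CFSZ22}. In particular, every tree is countable.
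\end{example}

\begin{example}
The $2$-edge path is a connector whose ends are its two leaves. Indeed, if $G$ is $C_4$-free with degrees at most $2\sqrt n$, then $\hom(C_4,G)\le n^2+\sum_a\deg(a)^2\le5n^2$. Taking a vertex $c$ and an edge $ab$ as islands, and bridging $c$ to each of $a$ and $b$ by such a path, we see that $C_5$ is countable.
\end{example}

\section{Avoiding high-degree vertices}\label{sec:degree}

Tameness gives no information about vertices of degree greater than $2\sqrt n$, but we can simply decline to use them. Let $Z$ be the set of these vertices in $G$. By~\eqref{eq:disc},
\[
\delta\ge\frac{e_G(Z,V)}{n^{3/2}}-\frac{e_H(Z,V)}{n^2}\ge\frac{2\abs Z}{n}-\frac{\abs Z}{n}=\frac{\abs Z}{n}.
\]
Replacing every $A_v$ by $A_v\setminus Z$ thus lowers the right side of~\eqref{eq:count} by at most $\abs{V(F)}\delta$, and it cannot raise the left side. So, to prove that $F$ is countable, it is enough to consider families $\bA$ whose members avoid $Z$.

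\section{Notation and setup}\label{sec:notation}

Let $V$ be a nonempty finite set and $U$ a finite set of indices. For $x\in V^U$ and $S\subseteq U$, put $x_S=(x_u)_{u\in S}$. We view a function on $V^S$ as a function of $x$ that depends only on $x_S$. The symbol $\EE$ denotes the uniform average over the variables in its subscript, or over all variables if there is no subscript. Averaging over an empty list of variables does nothing. A \emph{box} in $V^S$ is a set $\prod_{u\in S}B_u$ with each $B_u\subseteq V$.

Given sets $S_1,\dots,S_m\subseteq U$, call an element of $S_r$ \emph{old} if it lies in $S_1\cup\dots\cup S_{r-1}$ and \emph{new} otherwise. When $r$ is understood, we write $x_{S_r}=(y,z)$, where $y$ lists the old coordinates and $z$ the new ones.

\begin{lemma}\label{lem:main}
Let $C,\eta>0$, and suppose that any two of $S_1,\dots,S_m$ share at most one element. Let $f_r\colon V^{S_r}\to[0,\infty)$ and $h_r\colon V^{S_r}\to[0,1]$ satisfy
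\begin{enumerate}[(i)]
\item $\EE[(h_r-f_r)1_B]\le\eta$ for every $r$ and every box $B$ in $V^{S_r}$;
\item $\EE_z\big[(\EE_y f_r(y,z)^2)^{1/2}\big]\le C$ for every $r\ge2$.
\end{enumerate}
Then $\EE[f_1\cdots f_m]\ge\EE[h_1\cdots h_m]-\epsilon_m$, where $\epsilon_1=\eta$ and $\epsilon_r=\eta+C\sqrt{\epsilon_{r-1}}$.
\end{lemma}

For fixed $m$ and $C$, we have $\epsilon_m\to0$ as $\eta\to0$. Condition (ii) says that $\EE f_r\le C$ if all of $S_r$ is new, as it will be for an island. It says that $\EE f_r^2\le C^2$ if all of $S_r$ is old, as it will be for a bridge.

\section{Counting lemma proofs}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We show by induction on $r$ that, for all weights $w_i\colon V^{S_i}\to[0,1]$ with $r<i\le m$,
\begin{equation}\label{eq:induction}
\EE\big[(h_1\cdots h_r-f_1\cdots f_r)\,w_{r+1}\cdots w_m\big]\le\epsilon_r.
\end{equation}
The case $r=m$ is the lemma. Given $r$ and the weights, define functions on $V^{S_r}$ by
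\[
\Phi=\EE_{x_{U\setminus S_r}}[f_1\cdots f_{r-1}\,w_{r+1}\cdots w_m],\qquad
\Psi=\EE_{x_{U\setminus S_r}}[h_1\cdots h_{r-1}\,w_{r+1}\cdots w_m],
\]
and let $D=\max(\Psi-\Phi,0)$. Since $\Phi\ge0$ and $\Psi\le1$, the function $D$ takes values in $[0,1]$. Since $f_r\ge0$, the left side of~\eqref{eq:induction} is
\begin{equation}\label{eq:split}
\EE[h_r\Psi-f_r\Phi]\le\EE[(h_r-f_r)\Psi]+\EE[f_rD].
\end{equation}

The first term on the right is at most $\eta$. Indeed, once $x_{U\setminus S_r}$ is fixed, each factor in the definition of $\Psi$ depends on at most one coordinate of $x_{S_r}$. Their product is then $c\prod_{u\in S_r}\alpha_u(x_u)$ for some $c\in[0,1]$ and $\alpha_u\colon V\to[0,1]$. This is $c$ times the expected indicator of the random box in which $B_u$ contains each $a\in V$ independently with probability $\alpha_u(a)$, so (i) applies.

If $r=1$, then $D=0$ and we are done. Otherwise, fix the new coordinates $z$ and substitute their values into $D,w_{r+1},\dots,w_m$. The resulting functions take values in $[0,1]$, so we may use them as the weights in the case $r-1$ of~\eqref{eq:induction}. As no $f_i$ or $h_i$ with $i<r$ involves $z$, averaging first over $x_{U\setminus S_r}$ turns that inequality into
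\[
\EE_y\big[(\Psi(y,z)-\Phi(y,z))\,D(y,z)\big]\le\epsilon_{r-1}.
\]
The left side equals $\EE_yD(y,z)^2$. Hence, by the Cauchy--Schwarz inequality and (ii),
\[
\EE[f_rD]\le\EE_z\Big[\big(\EE_yf_r(y,z)^2\big)^{1/2}\big(\EE_yD(y,z)^2\big)^{1/2}\Big]\le C\sqrt{\epsilon_{r-1}}.
\]
Together with~\eqref{eq:split}, this proves~\eqref{eq:induction}.
\end{proof}

It remains to match the hypotheses of the theorem with those of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the pieces $F_k,\dots,F_1,J_1,\dots,J_\ell$, in this order, as $P_1,\dots,P_m$, and put $S_r=V(P_r)\cap U$. By (a), (c) and (d), any two of the $S_r$ share at most one element, and each vertex of $F$ outside $U$ lies in exactly one piece. All of $S_r$ is new if $P_r$ is an island, and all of it is old if $P_r$ is a bridge.

Let $C\ge1$ be a common tameness constant for $F_1,\dots,F_{k-1}$ and the graphs $J_j\vee_{I_j}J_j$. Given $\epsilon>0$, choose $\eta>0$ so that $\epsilon_m\le\epsilon$. Then choose $\delta>0$ so that Definition~\ref{def:countable} holds for every $P_r$ with error $\eta$. Let $G$ and $H$ be as in that definition and, as Section~\ref{sec:degree} allows, let every $A_v$ avoid $Z$. Define
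\[
f_r(x_{S_r})=\EE_{x_{V(P_r)\setminus S_r}}\Bigg[\prod_{uv\in E(P_r)}\sqrt n\,G(x_u,x_v)\prod_{v\in V(P_r)}1_{A_v}(x_v)\Bigg],
\]
and define $h_r$ in the same way with $H$ in place of $\sqrt n\,G$. The pieces partition $E(F)$, each variable averaged here belongs to only one piece, and repeating an indicator has no effect. Therefore
\[
\EE[f_1\cdots f_m]=\frac{\hom_\bA(F,G)}{n^{\abs{V(F)}-\abs{E(F)}/2}}
\qquad\text{and}\qquad
\EE[h_1\cdots h_m]=\frac{\hom_\bA(F,H)}{n^{\abs{V(F)}}},
\]
and \eqref{eq:count} will follow from Lemma~\ref{lem:main} once we check (i) and (ii).

Condition (i) is exactly the countability of $P_r$, applied with $A_u\cap B_u$ in place of $A_u$ for $u\in S_r$.

For (ii), let $G'$ be obtained from $G$ by deleting the edges that meet $Z$. This graph is $C_4$-free and has degrees at most $2\sqrt n$. Since the sets $A_v$ avoid $Z$, we may replace $G$ by $G'$ in the definition of $f_r$. Dropping the indicators then gives
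\[
\EE f_r\le\frac{\hom(P_r,G')}{n^{\abs{V(P_r)}-\abs{E(P_r)}/2}}\le C
\qquad\text{or}\qquad
\EE f_r^2\le\frac{\hom(P_r\vee_{S_r}P_r,G')}{n^{2\abs{V(P_r)}-\abs{S_r}-\abs{E(P_r)}}}\le C\le C^2,
\]
according as $P_r$ is an island with $r\ge2$ or a bridge. In either case this is (ii).
\end{proof}

\section{Concluding remarks}

\subsection*{Bounds}
When all of $S_r$ is new, we may use the constant weight $1$ in place of $D$ in the inductive step. This gives $D(z)\le\epsilon_{r-1}$ for every $z$, so we can take $\epsilon_r=\eta+C\epsilon_{r-1}$. Only the bridges then cost a square root, and the error in Lemma~\ref{lem:main}, as applied above, becomes $O_F(\eta^{2^{-\ell}})$ for $\eta\le1$. The corresponding error in~\cite{CFSZ22} is $O_F(\eta^{2^{-\ell-1}})$, so the simplification loses nothing quantitatively.

\subsection*{Limits of the argument}
The proof is one-sided because the excess $\max(\Phi-\Psi,0)$, unlike the shortfall, need not be bounded. This cannot be avoided: the $1$-subdivision of $K_5$ is covered by Theorem~\ref{thm:main} but satisfies no matching upper bound~\cite[Example 2.8]{CFSZ22}. The argument also does not decide whether the Petersen and dodecahedral graphs are countable, a problem posed in~\cite{CFSZ22} and repeated in Conlon's recent survey~\cite[Problem 4.6]{Conlon}.

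\begin{thebibliography}{10}

\bibitem{Conlon}
D.~Conlon, \emph{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem{CFSZ21}
D.~Conlon, J.~Fox, B.~Sudakov and Y.~Zhao, \emph{The regularity method for graphs with few 4-cycles}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 2376--2401.

\bibitem{CFSZ22}
D.~Conlon, J.~Fox, B.~Sudakov and Y.~Zhao, \emph{Which graphs can be counted in $C_4$-free graphs?}, Pure Appl. Math. Q. \textbf{18} (2022), 2413--2432. Statement numbers refer to arXiv:2106.03261.

\bibitem{CFZ14}
D.~Conlon, J.~Fox and Y.~Zhao, \emph{Extremal results in sparse pseudorandom graphs}, Adv. Math. \textbf{256} (2014), 206--290.

\bibitem{CFZ15}
D.~Conlon, J.~Fox and Y.~Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{CGSS}
D.~Conlon, W.~T.~Gowers, W.~Samotij and M.~Schacht, \emph{On the K{\L}R conjecture in random graphs}, Israel J. Math. \textbf{203} (2014), 535--580.

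\bibitem{KNRS}
Y.~Kohayakawa, B.~Nagle, V.~R\"odl and M.~Schacht, \emph{Weak hypergraph regularity and linear hypergraphs}, J. Combin. Theory Ser. B \textbf{100} (2010), 151--160.

\bibitem{LS}
L.~Lov\'asz and B.~Szegedy, \emph{Limits of dense graph sequences}, J. Combin. Theory Ser. B \textbf{96} (2006), 933--957.

\bibitem{Pascadi}
A.~Pascadi, \emph{The sparse regularity method with Schatten norms and entropy}, arXiv:2305.08567.

\bibitem{Zhang}
N.~Zhang, \emph{The sparse regularity method for graphs with few even-cycle homomorphisms}, arXiv:2610.35421.

\end{thebibliography}

\end{document}
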